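# NEUTRINO MASSES AT THE O(eV) SCALE FOR ANY NUMBER OF LIGHT STATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillation, tritium $\beta$ decay and neutrinoless double beta decay data are usually combined for a fixed number of neutrinos. Here this number is left free. An exact sum rule is derived: the area under the relative deficit of the $\beta$ spectrum is $\pi/2$ times the largest effective Majorana mass which the same neutrinos can produce. It leads to a closed form for the allowed region of the lightest standard mass and the effective Majorana mass, and to sharp criteria for the neutrino nature and for CP violation. The bounds survive a fit of the end point, provided that all states are emitted in the fitted region. For an ideal experiment the best possible limit on the total sterile contribution is calculated. Its leading term is only 1.1% above what is attainable when a single sterile state is assumed. With a 2% sterile admixture, $3\times10^4$ events in the last eV and $\langle m_\nu\rangle<10$ meV can exclude an inverted Majorana spectrum, however many light states exist. No experimental spectrum is reanalysed.

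## 1 Introduction

Neither the absolute scale of neutrino masses nor the neutrino nature is known. Three kinds of laboratory data bear on these questions. Oscillations give mass splittings and mixings, $\beta$ decay responds to the masses themselves, and $(\beta\beta)_{0\nu}$ decay measures a coherent sum $\langle m_\nu\rangle$ of Majorana masses.

Czakon, Gluza, Studnik and Zrałek [1] combined these data for three neutrinos, in the normal ($A_3$) and inverted ($A_3^{inv}$) schemes. For nearly degenerate masses they showed that $\langle m_\nu\rangle<\kappa$ bounds the lightest mass $m_0$ by

$$m_0<\kappa/\rho,\qquad \rho=\cos^2\theta_{13}\cos2\theta_{12}-\sin^2\theta_{13}.\tag{1}$$

A larger mass found in tritium decay would then point to Dirac neutrinos, and two positive results could reveal CP violation. The three-neutrino problem is by now fully mapped out [2,3].

Light sterile neutrinos spoil these inferences, because they can cancel the standard terms in $\langle m_\nu\rangle$ [4,5]. The most recent analyses treat one extra state [6,7], two extra states [8], or a particular Kaluza–Klein tower [9]. Closest to our subject is Ref. [7]. There $\beta$ decay enters as a limit on the three standard masses and through one-state exclusion curves. Such curves do not bound the sum of many small terms, and Ref. [9] notes that a dense tower calls for a dedicated spectral analysis.

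We address two questions. What do the three kinds of data imply when the number, masses and phases of the extra states are all unknown? How much sensitivity does this ignorance cost? The first question is answered exactly, and the second for an ideal counting experiment.

Section 2 collects the data and the assumptions. The formulae are derived in Section 3. Section 4 applies them and shows where they stop being valid. Conclusions follow.

## 2 Neutrino data and assumptions

Let there be $N$ mass eigenstates with weights $p_i=|U_{ei}|^2$, $\sum_ip_i=1$. The three standard states have relative weights

$$u_1=\cos^2\theta_{12}\cos^2\theta_{13},\qquad u_2=\sin^2\theta_{12}\cos^2\theta_{13},\qquad u_3=\sin^2\theta_{13},$$

and $m_0$ denotes the smallest of their masses. For the extra states we assume a bound on the total weight,

$$\eta'=\sum_{k\ge4}p_k\le\eta,\qquad p_j=(1-\eta')u_j\quad(j=1,2,3).\tag{2}$$

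Solar data restrict one extra state to a few per cent [10]. To first order, averaged oscillations depend on $\eta'$ only. We treat $\eta$ as an input and use $\eta=0.02$ and $0.05$.

JUNO [11] finds $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\delta m^2_{21}=7.388\times10^{-5}$ eV$^2$. It gives $\delta m^2_{31}=2.509\times10^{-3}$ eV$^2$ for $A_3$ and $-2.482\times10^{-3}$ eV$^2$ for $A_3^{inv}$. With $\sin^2\theta_{13}=0.022$ [12] the central values, used throughout, are

$$u_1=0.6811,\qquad u_2=0.2969,\qquad u_3=0.022,\qquad \rho=2u_1-1=0.3622 .$$

The two usual effective masses are

$$m_\beta^2=\sum_ip_im_i^2,\qquad \langle m_\nu\rangle=\Big|\sum_ip_im_ie^{i\alpha_i}\Big| .\tag{3}$$

KATRIN gives $m_\beta<0.45$ eV [13]. KamLAND-Zen gives $\langle m_\nu\rangle<28$–$122$ meV, depending on the nuclear matrix element [14]. Both limits are at 90% c.l. Planned searches aim at $\kappa\simeq10$ meV [15].

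All states are taken to be light enough to be emitted in the measured part of the $\beta$ spectrum. Their exchange is assumed to be the only source of $(\beta\beta)_{0\nu}$ decay.

## 3 Dirac and Majorana masses for arbitrary $N$: analytical formulae

**I. Oscillation experiments**

Given the scheme and $m_0$, oscillations fix $m_1,m_2,m_3$. As the phases vary, $|\sum_ju_jm_je^{i\alpha_j}|$ fills the interval $[L,H]$, where [2]

$$H=\sum_ju_jm_j,\qquad L=\max\Big(0,\;2\max_j(u_jm_j)-H\Big).\tag{4}$$

**II. Tritium $\beta$ decay**

Let $E_0$ be the end point for massless neutrinos and let $\omega=E_0-E$. After the known electron factors are divided out, the spectrum is [16]

$$n(E)=C\,\omega^2\sum_ip_i\sqrt{(1-m_i^2/\omega^2)_+}\qquad(\omega>0),\tag{5}$$

where $x_+=\max(x,0)$. We define the relative deficit and its area beyond a threshold $a\ge0$,

$$D(\omega)=1-\frac{n(E)}{C\omega^2},\qquad M_a=\frac2\pi\int_a^\infty D(\omega)\,d\omega .\tag{6}$$

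The part of the integral outside the measured range is dealt with in III.

A state of mass $m$ enters $D$ through $1-\sqrt{(1-m^2/\omega^2)_+}$. This equals 1 for $\omega<m$. For $\omega>m$ it has the primitive $\omega-\sqrt{\omega^2-m^2}-m\arcsin(m/\omega)$, which vanishes at infinity. Hence

$$M_a=\sum_ip_if_a(m_i),\qquad 
f_a(m)=\begin{cases}\dfrac2\pi\Big[m\arcsin\dfrac ma+\sqrt{a^2-m^2}-a\Big],&m<a,\\[2mm] m-\dfrac{2a}\pi,&m\ge a.\end{cases}\tag{7}$$

At $a=0$ this is the sum rule

$$\boxed{\;\sum_i|U_{ei}|^2m_i=\frac2\pi\int_0^\infty D(\omega)\,d\omega\;}\tag{8}$$

The left side is the maximum of $\langle m_\nu\rangle$ over all phases. In the opposite limit $a\to\infty$ we have $\pi aM_a\to m_\beta^2$. The first and second moments of the masses were compared in Refs. [17] as approximate one-parameter descriptions of the spectrum, and the deficit $D$ was plotted for one sterile state in Ref. [4]. We are not aware of an earlier statement of the exact relations (7) and (8).

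Since $f_a'(m)=\frac2\pi\arcsin\min(1,m/a)$, the function $f_a$ is increasing and convex, and

$$f_a(m)\ge m-2a/\pi .\tag{9}$$

**III. Tritium $\beta$ decay with a fitted end point**

In practice $C$ and $E_0$ come from the same data, and extra states bias both. We show that the bias has the safe sign.

Choose three energies $E_1>E_2>E_3$ such that all $m_i\le W\equiv E_0-E_1$. Write the parabola through the three values of $n(E)$ as $\hat C(\hat E-E)^2+\text{const}$. We require $\hat C>0$, which can be checked on the data. For $0<a\le W$ put

$$\hat D(E)=1-\frac{n(E)}{\hat C(\hat E-E)^2},\qquad 
\hat M_a=\frac2\pi\Big[\int_{E_1}^{\hat E-a}\hat D\,dE+(\hat E-E_1)\hat D(E_1)\Big].\tag{10}$$

Only measured quantities appear here. For every $N$ and all weights,

$$\hat M_a\ge M_a .\tag{11}$$

To prove this, consider $G(\omega)=\omega^2D(\omega)$. For $\omega\ge W$,

$$G(\omega)=\frac{m_\beta^2}2+\frac12\sum_ip_i\Big(\omega-\sqrt{\omega^2-m_i^2}\Big)^2.\tag{12}$$

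Each bracket is non-negative, non-increasing and convex, so $G$ has the same properties.

Let $q_0+q_1\omega+q_2\omega^2$ interpolate $G$ at the points $\omega_l=E_0-E_l$. Convexity gives $q_2\ge0$. The chord between $\omega_1$ and $\omega_2$ has slope $q_1+q_2(\omega_1+\omega_2)\le0$. Therefore $q_1+q_2\omega\le0$ for $0\le\omega\le W$.

Since $n=C(\omega^2-G)$, the fitted parameters are

$$\hat C=C(1-q_2),\qquad \Delta\equiv\hat E-E_0=-\frac{q_1}{2(1-q_2)}\ge0 .$$

For $0\le\omega\le W$ it follows that

$$\hat C(\omega+\Delta)^2=C\omega^2-C\omega(q_1+q_2\omega)+\hat C\Delta^2\ge C\omega^2 .$$

Thus $\hat D\ge D\ge0$ for $0<\omega\le W$, while $\hat D=1$ for $-\Delta<\omega\le0$. The integral in Eq. (10) runs over $a-\Delta\le\omega\le W$, so it is at least $\int_a^WD\,d\omega$. For the remainder we use that $G$ does not increase,

$$\int_W^\infty D\,d\omega\le\frac{G(W)}W=WD(W)\le(W+\Delta)\hat D(E_1).$$

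Adding the two estimates gives Eq. (11).

Little is lost if the largest mass $m_{\max}$ is well below $W$. The constant in Eq. (12) affects only $q_0$, and the other term is $O(m_{\max}^3M_0/\omega^2)$. For fixed ratios $\omega_l/W$ the excess $\hat M_a-M_a$ is therefore of order $M_0(m_{\max}/W)^3[1+\ln(W/a)]$.

**IV. Neutrinoless double beta decay together with the other data**

Let $F=\sum_ip_if(m_i)$, where $f$ is strictly increasing and convex with $f(0)=0$. This covers $M_a$, averages of $M_a$ over $a$, and $m_\beta^2$. Define

$$\Phi=\sum_{j=1}^3u_jf(m_j),\qquad S=\eta\,f^{-1}\!\Big(\frac{F-(1-\eta)\Phi}{\eta}\Big).\tag{13}$$

*Given values of $m_0$, $F$ and $\langle m_\nu\rangle\ge0$ are realized by some set of Majorana neutrinos obeying Eq. (2) if and only if $F\ge(1-\eta)\Phi$ and*

$$\boxed{\;(1-\eta)L-S\le\langle m_\nu\rangle\le(1-\eta)H+S\;}\tag{14}$$

For necessity we may assume $\eta'=\eta$. Otherwise we split off a weight $(\eta-\eta')u_j$ from each standard state and count it as an extra state with the same mass and phase. This changes neither $F$ nor $\langle m_\nu\rangle$. Now $\sum_{k\ge4}p_kf(m_k)=F-(1-\eta)\Phi\ge0$, and Jensen's inequality for the weights $p_k/\eta$ gives

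$$s\equiv\sum_{k\ge4}p_km_k\le S .\tag{15}$$

Eq. (14) follows from Eq. (4) and the triangle inequality.

For sufficiency take two extra states of mass $S/\eta$ and weight $\eta/2$ each. They reproduce $F$. Their term $\frac S2(e^{i\alpha_4}+e^{i\alpha_5})$ covers the disc of radius $S$, so every value in Eq. (14) occurs. Any such electron row can be completed to a unitary matrix.

Three consequences generalize the results of Ref. [1].

*Neutrino nature.* Suppose that only upper limits on $F$ and $\langle m_\nu\rangle$ are known, and evaluate $S$ at the limit on $F$. A mass $m_0$ allowed by $\beta$ decay is excluded for Majorana neutrinos exactly when

$$(1-\eta)L>\kappa+S .\tag{16}$$

*Lightest mass.* From $m_j\le m_1+\delta m^2_{j1}/(2m_1)$ we get $L\ge\rho m_1-\Omega/(2m_1)$, where $\Omega=u_2\delta m^2_{21}+u_3\delta m^2_{31}$. Let $K=(\kappa+\bar S)/(1-\eta)$, with $\bar S$ any upper bound on $S$. Allowed masses obey $L\le K$. Either $m_1\le K/\rho$, or $1/m_1<\rho/K$ can be inserted in the term with $\Omega$. In both cases

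$$m_0\le m_1\le\frac K\rho+\frac{\Omega_+}{2K}.\tag{17}$$

This replaces Eq. (1) for any $N$, and it does not require degenerate masses.

*CP symmetry.* If CP is conserved, all terms in $\langle m_\nu\rangle$ are real up to a common phase. By Eq. (15), for some choice of signs,

$$\Big|\langle m_\nu\rangle-(1-\eta)\,|u_1m_1\pm u_2m_2\pm u_3m_3|\Big|\le S .\tag{18}$$

Conversely, take two states of mass $S/\eta$ with opposite CP parities and weights $t\eta$ and $(1-t)\eta$. They give every real value in $[-S,S]$. So $m_0$, $F$ and $\langle m_\nu\rangle$ establish CP violation exactly when Eq. (18) fails for all four choices of signs.

**V. The best possible limit on the extra states**

Eq. (14) is sharp for one observable $F$. We now choose $F$ so that an analysis of the whole spectrum cannot do appreciably better. As is standard in statistics [18], we match a linear estimator with a least favourable alternative.

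Consider a Poisson experiment with expected spectrum (5), known $C$ and $E_0$, perfect resolution and no background. The massless spectrum has $N_1=C\,(1\text{ eV})^3/3$ events in the last eV. For a limit at $z$ standard deviations define

$$b=\Big(\frac{3z^2}{4C\eta^2}\Big)^{1/3},\qquad 
\boxed{\;S_*=\frac{4\eta b}\pi=\frac4\pi\Big(\frac{z^2\eta}{4N_1}\Big)^{1/3}\text{eV}\;}\tag{19}$$

The measured range is assumed to be much larger than $b$. Suppose that in reality there are three neutrinos, all lighter than $b$. *Then, at the true $m_0$, no analysis gives a median upper limit on $s$ below $S_*$. The observable $T$ defined below gives a limit of at most $S_*+\eta\Phi$.* Both statements use the Gaussian approximation, whose corrections are of relative order $\eta$.

We first construct the limit. Average $M_a$ as follows:

$$T=\int_0^bM_a\,\frac{2a\,da}{b^2}=\frac2\pi\int_0^\infty w\,D\,d\omega,\qquad w=\min(1,\omega^2/b^2).\tag{20}$$

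The corresponding function $f$ is convex and obeys

$$m-\frac{4b}{3\pi}\le f(m)\le\frac{2m^2}{\pi b}.\tag{21}$$

The left inequality is the average of Eq. (9). For the right one put $k=\sqrt{\omega^2-m^2}$. Then $f'(m)=\frac{2m}\pi\int_0^\infty(w/\omega^2)\,dk$, and $w/\omega^2\le\min(b^{-2},k^{-2})$ gives $f'\le4m/(\pi b)$. Eqs. (13) and (21) imply

$$S\le T-(1-\eta)\Phi+\frac{4\eta b}{3\pi}.\tag{22}$$

Each event lowers the measured $T$ by $2w/(\pi C\omega^2)$. Since $n\le C\omega^2$, the variance of $T$ for any neutrino spectrum is at most

$$\sigma^2=\frac4{\pi^2C}\int_0^\infty\frac{w^2}{\omega^2}\,d\omega=\frac{16}{3\pi^2Cb}.$$

Eq. (19) gives $z\sigma=8\eta b/(3\pi)$. One event changes $T$ by at most $\eta\sigma/z$, which justifies the Gaussian approximation. The median measured value is $\Phi$. Inserting $T\le\Phi+z\sigma$ in Eq. (22) gives $S\le S_*+\eta\Phi$.

We now show that $S_*$ cannot be lowered. Take extra states of total weight $\eta$ and masses $b/x$, with $x\in(0,1)$ distributed with density $\frac4\pi x^2/\sqrt{1-x^2}$. A finite set of states approximates this continuum as closely as desired. Its first moment is

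$$s=\frac{4\eta b}\pi\int_0^1\frac{x\,dx}{\sqrt{1-x^2}}=S_* .$$

For $r=b/\omega<1$, the substitution $t=x^2$ gives its spectral shape

$$R_c=\frac4\pi\int_r^1\frac{x^2}{\sqrt{1-x^2}}\sqrt{1-\frac{r^2}{x^2}}\,dx=\frac2\pi\int_{r^2}^1\sqrt{\frac{t-r^2}{1-t}}\,dt=1-r^2 .\tag{23}$$

For $\omega\le b$ we have $R_c=0$.

Let $R_3=\sum_ju_j\sqrt{(1-m_j^2/\omega^2)_+}$ be the three-neutrino shape. All extra states are heavier than the standard ones, so $R_c\le R_3\le1$. In this range $(R_3-R_c)^2/R_3$ grows with $R_3$. The spectra with and without the extra states are thus separated by

$$\Delta\chi^2=C\eta^2\!\int\omega^2\frac{(R_3-R_c)^2}{R_3}\,d\omega\le C\eta^2\!\int\omega^2(1-R_c)^2d\omega=\frac43C\eta^2b^3=z^2 .\tag{24}$$

Their ratio lies between $1-\eta$ and $1$, so the log-likelihood ratio is Gaussian to the stated accuracy. By the Neyman–Pearson lemma no test rejects the extra states with a median significance above $z$. A limit below $S_*$ would be such a rejection. This completes the proof.

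The same estimate for a single extra state of weight $\eta$ and mass $\mu$ gives $\Delta\chi^2\le\frac23C\eta^2\mu^3$, which equals $z^2$ at $\mu=2^{1/3}b$. Even an analysis which assumes $N=4$ therefore cannot go below $s=2^{1/3}\eta b$, and

$$\frac{S_*}{2^{1/3}\eta b}=\frac4{2^{1/3}\pi}=1.011 .\tag{25}$$

Apart from the small term $\eta\Phi$, leaving $N$ free costs at most 1.1%.

## 4 Absolute neutrino masses: numerical results

### 4.1 Dirac or Majorana case

An extra state contributes between $0$ and $p_k$ to $1-D$. At every energy, therefore,

$$(1-\eta)R_3\le1-D\le(1-\eta)R_3+\eta .\tag{26}$$

The two edges are reached by a state heavier than $\omega$ and by a massless one. Since $R_3$ falls with $m_0$, Eq. (26) brackets $m_0$ for any $N$.

For degenerate masses $m_0=\omega\sqrt{1-R_3^2}$. At the energy where $1-D=1/\sqrt2$, the relative shift of $m_0$ lies between $-\eta$ and $0.41\eta$ to first order. The determination of the mass proposed in Ref. [1] is thus stable at the per cent level, if the spectrum is measured at $\omega\simeq\sqrt2\,m_0$.

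### 4.2 Majorana case

#### 4.2.1 Present data

Take $f(m)=m^2$ and $F\le(0.45\text{ eV})^2$. Solving $(1-\eta)L=\kappa+S$ gives the largest allowed $m_0$, listed in Table 1. The inverted scheme gives smaller values.

| $\kappa$ | $\eta=0$ | $\eta=0.02$ | $\eta=0.05$ |
|---|---|---|---|
| 28 meV | 0.079 | 0.233 | 0.303 |
| 122 meV | 0.337 | 0.416 | 0.441 |

*Table 1. Largest $m_0$ in eV for the scheme $A_3$ and any $N$, if the KATRIN limit applies to the full second moment.*

The entries with $\eta>0$ are illustrations and not experimental limits. The published fit measures $m_\beta^2$ only if all masses are small compared with the energies which dominate it. The extremal states here have $S/\eta=0.6$–$2.7$ eV, where this is doubtful. The observables $M_a$ and $T$ need no such expansion.

#### 4.2.2 Future data

*No signal for $(\beta\beta)_{0\nu}$.* In the scheme $A_3^{inv}$,

$$L\ge(u_1-u_2)m_1-u_3m_0-u_2(m_2-m_1).$$

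The first two terms together are at least $\sqrt{[(u_1-u_2)^2-u_3^2]\,|\delta m^2_{31}|}$, and $m_2-m_1$ is largest at $m_0=0$. Hence $L\ge18.89$ meV for all $m_0$, compared with $L=18.92$ meV at $m_0=0$. The error of $\theta_{12}$ contributes $\pm0.6$ meV.

At fixed $T$, the quantity $S$ is largest at $m_0=0$. One limit on $T$ therefore gives a lower bound on $\langle m_\nu\rangle$ which holds for all $m_0$ and all extra states. Table 2 shows this bound for data which follow the three-neutrino spectrum with $m_0=0$. The term $\eta\Phi$ is bounded with Eq. (21). The last column is $(1-\eta)L-S_*$ at $m_0=0$, the value given by the continuum of Section 3.V with opposing phases.

| $\eta$ | $N_1$ | $b$ [eV] | $S_*$ | lower bound from $T$ | no analysis exceeds |
|---|---|---|---|---|---|
| 0.02 | $10^4$ | 0.468 | 11.9 | 6.5 | 6.7 |
| 0.02 | $10^5$ | 0.217 | 5.5 | 12.8 | 13.1 |
| 0.02 | $10^6$ | 0.101 | 2.6 | 15.6 | 16.0 |
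| 0.05 | $10^4$ | 0.254 | 16.2 | 1.4 | 1.9 |
| 0.05 | $10^5$ | 0.118 | 7.5 | 9.7 | 10.5 |
| 0.05 | $10^6$ | 0.055 | 3.5 | 13.0 | 14.5 |

*Table 2. Median lower bounds on $\langle m_\nu\rangle$ in the scheme $A_3^{inv}$ for an ideal experiment at 90% c.l. ($z=1.28$). The last three columns are in meV.*

For $\eta=0.02$ and $\kappa=10$ meV, the inverted Majorana spectrum is excluded with $N_1=2.9\times10^4$. With $N_1=2.7\times10^4$ no analysis of the same inputs achieves this. The required exposure is thus fixed within 10%, at central values of the oscillation parameters.

In the scheme $A_3$, Eq. (16) applies once $m_0$ is bounded from below through Eq. (26). Take $N_1=10^5$ and the same $\eta$ and $\kappa$. A known mass $m_0\ge47$ meV then excludes Majorana neutrinos for any $N$, compared with 31 meV for $N=3$. Since $d\Phi/dm_0\le1$, an error $\delta m_0$ raises the bound (22) by at most $\delta m_0$.

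*Positive signal for $(\beta\beta)_{0\nu}$.* By Eq. (18), CP violation can be established only in gaps between the CP-conserving values which are wider than $2S$. For degenerate masses the widest gap stays open if $S<(1-\eta)(u_2-u_3)m_0\simeq0.27\,m_0$.

For $A_3^{inv}$ with $m_0=0$, $\eta=0.02$ and $N_1=10^5$, a value

$$24.3\text{ meV}<\langle m_\nu\rangle<42.2\text{ meV}$$

violates CP for any $N$. The errors of $m_0$ and of the nuclear matrix element have to be added, and they are a serious obstacle already for three neutrinos [19].

### 4.3 Limits of validity

The condition $m_i\le W$ in Section 3.III cannot be dropped. Take masses $d/x$, with $x\in(0,1)$ distributed with density $\frac4\pi\sqrt{1-x^2}$. Their weights fall as $1/m^2$, like those of a Kaluza–Klein tower [9]. For $r=d/\omega<1$ the spectral shape is

$$\frac2\pi\int_{r^2}^1\sqrt{(1-t)(t-r^2)}\;\frac{dt}t=(1-r)^2 .\tag{27}$$

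This continuum gives exactly the spectrum of a massless neutrino with the end point lowered by $d$. A fit absorbs it, although its first moment diverges logarithmically.

A small admixture can even hide the standard masses. Give the continuum the weight $\eta$, let the standard states have a common mass $m$, and choose $d=m/\sqrt{2\eta}$. For $\omega\ge d$,

$$\frac nC=(\omega-\eta d)^2-\frac{1-\eta}2\Big(\omega-\sqrt{\omega^2-m^2}\Big)^2 .\tag{28}$$

For $\eta=0.02$ we have $d=5m$. The last term is then a relative correction of $2\times10^{-4}$ at $\omega=d$, and it falls as $\omega^{-4}$.

The states lighter than $25d$ already give

$$s=\frac{4\eta d}\pi\Big[\operatorname{arcosh}25-\sqrt{1-25^{-2}}\Big]=0.37\,m .$$

This exceeds $(1-\eta)\rho m=0.355\,m$, so $\langle m_\nu\rangle=0$ is possible. Such Majorana neutrinos look massless in both decays, unless $E_0$ is known independently or the region $\omega<d$ is measured.

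Three further restrictions should be kept in mind.

- States too heavy to be emitted, and other mechanisms of $(\beta\beta)_{0\nu}$ decay, are not constrained. A bound on their amplitude must be added to $\kappa$.
- Quasi-Dirac pairs with unresolved splittings evade the oscillation limit on $\eta$. Eq. (16) does not distinguish them from Dirac neutrinos.
- Background, resolution and the statistical error of the fitted end point are not included in Table 2. For a real experiment $S_*$ is a lower bound on the attainable limit.

## 5 Conclusions

The joint determination of the neutrino masses and nature does not require that the number of light neutrinos be known. The sum rule (8) lets $\beta$ decay measure the same first moment of the masses which controls $(\beta\beta)_{0\nu}$ decay. All extra states then act through one number $S$, and the exact allowed region is

$$(1-\eta)L-S\le\langle m_\nu\rangle\le(1-\eta)H+S .$$

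The mass bound, the Dirac test and the CP test of Ref. [1] become Eqs. (17), (16) and (18). They remain conservative when the end point and the normalization are fitted in a region where all states are emitted. Eq. (27) shows that some condition of this kind is necessary.

For an ideal experiment the best possible limit on the sterile contribution is

$$S_*=0.80\,(z^2\eta/N_1)^{1/3}\text{ eV},$$

and the single observable $T$ reaches it up to the small term $\eta\Phi$. It exceeds the best limit for one sterile state by at most 1.1%.

The numerical limits for three neutrinos are not tightened here. What is gained is their extension, in sharp form, from a few assumed sterile states to an arbitrary light sector. An experimental limit of this kind requires $T$ to be evaluated on a measured spectrum with the full detector response.

## References

[1] M. Czakon, J. Gluza, J. Studnik and M. Zrałek, Phys. Rev. D 65 (2002) 053008, hep-ph/0110166.

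[2] F. Vissani, JHEP 06 (1999) 022.

[3] J. T. Penedo and S. T. Petcov, arXiv:2603.06787.

[4] A. de Gouvêa, J. Jenkins and N. Vasudevan, hep-ph/0608147.

[5] Y. F. Li and S. Liu, arXiv:1110.5795; I. Girardi, A. Meroni and S. T. Petcov, arXiv:1308.5802; C. Giunti and E. M. Zavanin, arXiv:1505.00978; A. Abada, Á. Hernández-Cabezudo and X. Marcano, arXiv:1807.01331.

[6] S. Jana, L. Puetter and A. Yu. Smirnov, arXiv:2408.01488.

[7] R. Yang and J. Liao, arXiv:2610.15060.

[8] S. Goswami, Hemanth M., D. Pachhar and N. Rajeev, arXiv:2603.17689.

[9] A. de Giorgi and D. Pasari, arXiv:2609.10668.

[10] K. Goldhagen, M. Maltoni, S. E. Reichard and T. Schwetz, Eur. Phys. J. C 82 (2022) 116.

[11] JUNO Collaboration, arXiv:2609.37895.

[12] I. Esteban et al., arXiv:2410.05380.

[13] KATRIN Collaboration, arXiv:2406.13516.

[14] KamLAND-Zen Collaboration, arXiv:2406.11438.

[15] LEGEND Collaboration, arXiv:2107.11462.

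[16] R. E. Shrock, Phys. Lett. B 96 (1980) 159.

[17] Y. Farzan, O. L. G. Peres and A. Yu. Smirnov, hep-ph/0105105; J. Studnik and M. Zrałek, hep-ph/0110232; Y. Farzan and A. Yu. Smirnov, hep-ph/0211341.

[18] D. L. Donoho, Ann. Statist. 22 (1994) 238.

[19] V. Barger, S. L. Glashow, P. Langacker and D. Marfatia, Phys. Lett. B 540 (2002) 247; S. Pascoli, S. T. Petcov and W. Rodejohann, Phys. Lett. B 549 (2002) 177.
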